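\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=22mm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\LARGE A Short Proof of Phase Transition in Long-Range\\[0.2cm] $q$-state Models via Connected Contours}
\vskip.5cm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Affonso, Bissacot, Faria and Welsch used multiscale contours to prove phase transition for ferromagnetic $q$-state models on $\Z^d$, $d\geq 2$, with couplings $J|x-y|^{-\alpha}$ and any $\alpha>d$. We give a short, self-contained proof of their theorem using only the connected contours of the nearest-neighbor model. The long-range part of the interaction is handled by one application of Markov's inequality. No multiscale analysis or correlation inequality is needed. The proof applies to all summable non-negative couplings that are bounded below on nearest neighbors, and gives a temperature threshold independent of $\alpha$. As an application, we recover the phase transition under decaying fields.
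\end{abstract}

\section{Introduction}

Peierls' argument \cite{Peierls} rests on two facts: the number of contours around a site grows at most exponentially with their size, and erasing a contour lowers the energy in proportion to its size. For couplings decaying like $|x-y|^{-\alpha}$ the second fact can fail, because contours interact. Connected contours were used by Ginibre, Grossmann and Ruelle \cite{GGR} for perturbations of the Ising model with $\alpha>d+1$, and by Park \cite{ParkI,ParkII} in a Pirogov-Sinai theory for $\alpha>3d+1$.

For the Ising model in $d\geq2$, a contour argument valid for all $\alpha>d$ was found by Affonso, Bissacot, Endo and Handa \cite{ABEH}. Following Fr\"ohlich and Spencer \cite{FS}, they group connected pieces into disconnected contours by a multiscale rule. The construction was refined by Affonso, Bissacot and Maia \cite{ABM}, and it underlies later work on random fields \cite{DHM}, cluster expansions \cite{cluster} and competing interactions \cite{EWZZ}. Affonso, Bissacot, Faria and Welsch \cite{ABFW} applied it to spins in the group $\Z_q$, with formal Hamiltonian
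\begin{equation}\label{formal}
H(\sigma)=-\sum_{\{x,y\}}J_{xy}\,\varphi(\sigma_x-\sigma_y),
\end{equation}
where $\varphi$ has a strict maximum at $0$. The main examples are the \emph{Clock model}, $\varphi(n)=\cos(2\pi n/q)$, and the \emph{Potts model}, $\varphi(n)=\one_{\{n=0\}}$.

Here we prove their main theorem with connected contours. All we require of the couplings is that, for some $J>0$,
\begin{equation}\label{couplings}
J_{xy}=J_{yx}\geq 0,\qquad \sum_{y}J_{xy}<\infty\ \text{ for each }x,\qquad J_{xy}\geq J\ \text{ if }|x-y|=1 .
\end{equation}

\begin{theorem}\label{main}
Let $d\geq2$ and $q\geq2$. Let $\varphi:\Z_q\to\mathbb{R}$ satisfy $\varphi(0)>\varphi(n)$ for all $n\neq0$, and let $m$ and $M$ be the minimum and the maximum of $\varphi(0)-\varphi(n)$ over $n\neq 0$. Assume \eqref{couplings}. Given $C\in[0,1)$, put
\begin{equation}\label{beta0}
\beta_0=\frac{2}{mJ}\log\left(288\,d^2q\,\max\left\{\frac{8M}{m},\frac{1}{1-C}\right\}\right).
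\end{equation}
Then the finite-volume Gibbs measures \eqref{gibbs} satisfy
\[
\mu^r_{\Lambda,\beta}(\sigma_0=r)>C
\]
for every $\beta>\beta_0$, every $r\in\Z_q$ and every finite $\Lambda\subset\Z^d$.
\end{theorem}

\begin{corollary}\label{cor}
Take $C=3/4$ and $\beta>\beta_0$. Thermodynamic limits obtained from different monochromatic boundary conditions are different. In particular, there are at least $q$ thermodynamic limits.
\end{corollary}

The couplings $J_{xy}=J|x-y|^{-\alpha}$ satisfy \eqref{couplings} for every $\alpha>d$, so Theorem \ref{main} contains \cite[Theorem 1.1]{ABFW}, now with $\beta_0$ independent of $\alpha$.

When $\widehat\varphi\geq0$, one can also compare with the nearest-neighbor model through Ginibre's inequalities \cite{Ginibre}, as observed in \cite{ABFW}. That hypothesis does not hold for all the models above. For instance, if $q=4$ and $\varphi$ takes the values $1,0,-2,0$ at $n=0,1,2,3$, then $\widehat\varphi(2)=-1$. For general $\varphi$, the only earlier proof we know is the one in \cite{ABFW}. It needs the multiscale partition, its entropy bound and the estimates on interactions between contours, all taken from \cite{ABM}, followed by the energy computation of \cite[Proposition 4.3]{ABFW}.

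We replace these steps by the following observation. Suppose that a given family of connected contours is present, and try to erase it. If this does not lower the energy enough, then further contours surround a fixed fraction of the endpoints of the bonds broken by the family, where bonds are weighted by $J_{xy}$. By Markov's inequality, it then suffices to look for a further contour around \emph{one} deterministic site. Thus the position of the new contour costs only a constant factor, however far away it is. This gives a linear inequality for the contour correlation functions, and Peierls' bound follows with an extra factor $2$.

Several ingredients are borrowed. The principle that strongly interacting contours should be erased together comes from \cite{FS}. Erasing by a shift in $\Z_q$ is as in \cite{ABFW}, which follows \cite{Ginibre,GHM} in using the group structure. The contours of Section \ref{contours} and their enumeration are classical. Closing a hierarchy for correlation functions in a weighted supremum norm is the Kirkwood-Salsburg method \cite[Chapter 4]{Ruelle}, applied to contours by Minlos and Sinai (see \cite{Sinai}). The step we believe to be new is Proposition \ref{key}, together with its use to produce such a hierarchy.

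\medskip
\underline{\textit{External Fields.}} One reason to want a contour proof is that it survives perturbations which break the symmetry. Ours allows a term $-\sum_x h_{x,\sigma_x}$ to be added to \eqref{formal}.

\begin{theorem}\label{field}
Let $d,q,\varphi$ be as in Theorem \ref{main} and $J>0$. Take either $J_{xy}=J|x-y|^{-\alpha}$ with $\alpha>d$ and $s=\min\{\alpha-d,1\}$, or $J_{xy}=J\one_{\{|x-y|=1\}}$ and $s=1$. Suppose that $|h_{x,n}|\leq h^*|x|^{-\delta}$ for all $x\neq0$ and $n\in\Z_q$. If $\delta>s$, or if $\delta=s$ and $h^*$ is small enough, then there are at least $q$ thermodynamic limits for all large $\beta$.
\end{theorem}

This region of exponents was obtained in \cite{ABEH} for the Ising model and in \cite[Theorem 1.3 and Corollary 1.4]{ABFW} for the Potts model.

Section \ref{prelim} fixes the notation. Contours are defined and counted in Section \ref{contours}, and Section \ref{energy} contains the main estimate. Theorem \ref{main} is proved in Section \ref{pt} and Theorem \ref{field} in Section \ref{application}. Section \ref{concluding} discusses the limits of the method.

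\section{Preliminaries}\label{prelim}

We write $|x|$ for the $\ell_1$-norm. Configurations are elements of $\Omega=(\Z_q)^{\Z^d}$ and are added site by site. Let $\Omega_f$ be the set of configurations that vanish outside a finite set. For finite $\Lambda\subset\Z^d$ and $r\in\Z_q$, let $\Omega^r_\Lambda$ be the set of configurations equal to $r$ outside $\Lambda$. For $\sigma\in\Omega_\Lambda^r$, put
\begin{equation}\label{hamiltonian}
H^r_{\Lambda,h}(\sigma)=-\sum_{\{x,y\}\subset\Lambda}J_{xy}\varphi(\sigma_x-\sigma_y)-\sum_{x\in\Lambda,\,y\notin\Lambda}J_{xy}\varphi(\sigma_x-r)-\sum_{x\in\Lambda}h_{x,\sigma_x}.
\end{equation}
Pairs always consist of distinct sites. If $\varphi$ is not even, each pair in the first sum is read in some fixed order, and the choice plays no role below.

\begin{definition}
The \emph{finite-volume Gibbs measure} with boundary condition $r$ is
\begin{equation}\label{gibbs}
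\mu^r_{\Lambda,\beta,h}(\sigma)=\one_{\Omega^r_\Lambda}(\sigma)\,\frac{e^{-\beta H^r_{\Lambda,h}(\sigma)}}{Z^r_{\Lambda,\beta,h}},
\end{equation}
where $Z^r_{\Lambda,\beta,h}$ is the normalizing constant. The weak limit points of these measures as $\Lambda\uparrow\Z^d$ are called \emph{thermodynamic limits}. They exist by compactness.
\end{definition}

Until Section \ref{application} we take $h=0$ and omit it. Subtracting $r$ from every spin, we may assume that $r=0$. We fix $\Lambda$ and $\beta$, and write $\mu=\mu^0_{\Lambda,\beta}$. Let $\psi=\varphi(0)-\varphi$, so that
\[
\psi(0)=0,\qquad 0<m\leq\psi(n)\leq M\quad\text{for }n\neq0 .
\]
Up to an additive constant, the Hamiltonian on $\Omega^0_\Lambda$ is
\[
H(\sigma)=\sum_{\{x,y\}\subset\Z^d}J_{xy}\,\psi(\sigma_x-\sigma_y),
\]
with pairs ordered as in \eqref{hamiltonian}. Pairs outside $\Lambda$ contribute nothing. We will use three constants:
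\begin{equation}\label{constants}
b=\frac{\beta mJ}{2},\qquad \kappa=\frac{8M}{m},\qquad L=72\,d^2q .
\end{equation}

\section{Contours}\label{contours}

This section is the usual nearest-neighbor geometry and does not involve the Hamiltonian. An \emph{edge} is a pair $\{x,y\}$ with $|x-y|=1$. Two edges are \emph{adjacent} if they are sides of a common unit square. Connectedness of a set of edges refers to this relation.

\begin{definition}
The \emph{boundary} of $\sigma\in\Omega_f$ is the finite set $\partial\sigma$ of edges $\{x,y\}$ with $\sigma_x\neq\sigma_y$. A \emph{contour} is a configuration $\gamma\in\Omega_f$ whose boundary is non-empty and connected. Its \emph{size} is $|\gamma|=|\partial\gamma|$.
\end{definition}

Since a contour is itself a configuration, erasing it will simply mean subtracting it.

\begin{lemma}\label{decomposition}
To each $\sigma\in\Omega_f$ one can associate a finite set $\Gamma(\sigma)$ of contours, with pairwise disjoint boundaries, such that $\sigma=\sum_{\gamma\in\Gamma(\sigma)}\gamma$.
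\end{lemma}

\begin{proof}
Let $S$ be a connected component of $\partial\sigma$. On oriented edges, define $\omega(x,y)=\sigma_y-\sigma_x$ if $\{x,y\}\in S$, and $\omega(x,y)=0$ otherwise. The sum of $\omega$ around any unit square is zero. This is clear if no side is in $S$. If some side is in $S$, then every side belonging to $\partial\sigma$ is in $S$, so $\omega$ equals the increment of $\sigma$ on all four sides.

Two lattice paths with the same endpoints are related by exchanges of consecutive orthogonal steps, and by insertions or deletions of a step followed by its reverse. Hence the sum of $\omega$ along a path depends only on the endpoints, and $\omega(x,y)=\gamma_y-\gamma_x$ for some $\gamma\in\Omega$. As $S$ is finite and $d\geq2$, this $\gamma$ is constant outside a large cube. We normalize the constant to be $0$. Then $\gamma$ is a contour with $\partial\gamma=S$.

Let $\Gamma(\sigma)$ consist of these contours, one for each $S$. Their sum lies in $\Omega_f$ and has the same increment as $\sigma$ on every edge, so it equals $\sigma$.
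\end{proof}

\begin{lemma}\label{entropy}
For $x\in\Z^d$ and $n\geq1$, there are at most $L^n$ contours $\gamma$ with $\gamma_x\neq0$ and $|\gamma|=n$.
\end{lemma}

\begin{proof}
Since $\gamma$ vanishes far away, $\partial\gamma$ contains an edge on each of the two half-lines starting at $x$ in the directions $\pm e_1$. The midpoints of adjacent edges differ by at most $1$ in each coordinate. By connectedness, $\partial\gamma$ therefore contains one of the first $n$ edges of the positive half-line.

Each edge is adjacent to fewer than $6d$ others. A connected set of $n$ edges containing a given edge is the range of a walk of $2(n-1)$ steps from that edge, obtained by going around a spanning tree. So there are at most $n(6d)^{2n}$ choices of $\partial\gamma$. Finally, $\gamma$ is determined by its increments on $\partial\gamma$. The total is at most $n(6d)^{2n}q^n\leq L^n$.
\end{proof}

\section{Energy Bounds}\label{energy}

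We estimate the effect of subtracting an arbitrary $g\in\Omega_f$, which will later be a sum of contours. Define
\[
F(g)=\sum_{\{x,y\}}J_{xy}\one_{\{g_x\neq g_y\}},\qquad
w_g(x)=\sum_{y}J_{xy}\one_{\{g_x\neq g_y\}},\qquad
D_g(\sigma)=\sum_{x}w_g(x)\one_{\{\sigma_x\neq g_x\}} .
\]
Thus $F(g)$ is the total weight of the bonds broken by $g$, and $D_g(\sigma)$ measures how much $\sigma$ disagrees with $g$ at their endpoints. By \eqref{couplings},
\begin{equation}\label{F}
J|\partial g|\leq F(g)<\infty,\qquad \sum_x w_g(x)=2F(g).
\end{equation}

\begin{lemma}\label{erase}
For all $\sigma,g\in\Omega^0_\Lambda$,
\[
H(\sigma)-H(\sigma-g)\geq mF(g)-2MD_g(\sigma).
\]
\end{lemma}

\begin{proof}
The pair $\{x,y\}$ contributes $J_{xy}\Delta_{xy}$ to the left-hand side, where
\[
\Delta_{xy}=\psi(\sigma_x-\sigma_y)-\psi\big((\sigma_x-g_x)-(\sigma_y-g_y)\big).
\]
If $g_x=g_y$, then $\Delta_{xy}=0$. If $g_x\neq g_y$, then
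\[
\Delta_{xy}\geq m-2M\big(\one_{\{\sigma_x\neq g_x\}}+\one_{\{\sigma_y\neq g_y\}}\big).
\]
Indeed, $\Delta_{xy}=\psi(g_x-g_y)\geq m$ when both indicators vanish, and $\Delta_{xy}\geq-M\geq m-2M$ in any case. Multiply by $J_{xy}\geq0$ and sum.
\end{proof}

The next proposition is the main step of the proof.

\begin{proposition}\label{key}
For every $g\in\Omega_f$ and every event $\mathcal A\subset\Omega^0_\Lambda$,
\[
\mu(\mathcal A)\leq e^{-b|\partial g|}+\kappa\sup_{x\in\Z^d}\mu\big(\mathcal A\cap\{\sigma_x\neq g_x\}\big).
\]
\end{proposition}

\begin{proof}
If $g=0$, the first term equals $1$. If $g_x\neq0$ for some $x\notin\Lambda$, the supremum equals $\mu(\mathcal A)$, and $\kappa\geq1$. So we may assume that $g\in\Omega^0_\Lambda$ and $F(g)>0$. Consider the event
\[
\mathcal G=\left\{\sigma\in\Omega^0_\Lambda:\ D_g(\sigma)\leq\frac{mF(g)}{4M}\right\}.
\]
By Lemma \ref{erase} and \eqref{F},
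\begin{equation}\label{gain}
\beta\big(H(\sigma)-H(\sigma-g)\big)\geq\frac{\beta m}{2}F(g)\geq b|\partial g|\qquad\text{for }\sigma\in\mathcal G .
\end{equation}
Since $\sigma\mapsto\sigma-g$ is a bijection of $\Omega^0_\Lambda$,
\[
\mu(\mathcal G)\leq e^{-b|\partial g|}\sum_{\sigma\in\mathcal G}\mu(\sigma-g)\leq e^{-b|\partial g|}.
\]
On the other hand, Markov's inequality for $\one_{\mathcal A}D_g$, followed by \eqref{F}, gives
\[
\mu(\mathcal A\setminus\mathcal G)\leq\frac{4M}{mF(g)}\sum_x w_g(x)\,\mu\big(\mathcal A\cap\{\sigma_x\neq g_x\}\big)\leq\frac{8M}{m}\sup_x\mu\big(\mathcal A\cap\{\sigma_x\neq g_x\}\big).
\]
Adding the two bounds finishes the proof.
\end{proof}

The factor $F(g)$ cancels in the last display. This is why neither the range nor the total strength of the interaction appears in Theorem \ref{main}.

\begin{remark}
The error term in Lemma \ref{erase} is needed even when $g$ is a contour of $\sigma$. Let $J_{xy}=|x-y|^{-\alpha}$ with $d<\alpha<d+1$, and let $Q_\ell=\{-\ell,\dots,\ell\}^d$. The thin shell $\sigma=\one_{Q_{\ell+1}}-\one_{Q_\ell}$ has energy of order $\ell^{d-1}$. Erasing its outer contour $\one_{Q_{\ell+1}}$ leaves a full droplet, whose energy has the larger order $\ell^{2d-\alpha}$.
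\end{remark}

\section{Phase Transition}\label{pt}

For a finite set $\Gamma$ of contours, write
\[
\|\Gamma\|=\sum_{\gamma\in\Gamma}|\gamma|,\qquad \rho(\Gamma)=\mu\big(\Gamma\subset\Gamma(\sigma)\big).
\]
If $e^b\geq4\kappa L$, then Lemma \ref{entropy} gives, for every $x$,
\begin{equation}\label{sum}
\sum_{\gamma:\,\gamma_x\neq0}e^{-b|\gamma|}\leq\sum_{n\geq1}(Le^{-b})^n\leq2Le^{-b}\leq\frac1{2\kappa}.
\end{equation}

\begin{proposition}[Peierls' bound]\label{peierls}
If $e^b\geq4\kappa L$, then $\rho(\Gamma)\leq2e^{-b\|\Gamma\|}$ for every finite set $\Gamma$ of contours.
\end{proposition}

\begin{proof}
Let $K=\sup_\Gamma e^{b\|\Gamma\|}\rho(\Gamma)$. Since $\Omega^0_\Lambda$ is finite, only finitely many $\Gamma$ have $\rho(\Gamma)>0$. Hence $K<\infty$.

Fix $\Gamma$ with $\rho(\Gamma)>0$ and put $g=\sum_{\gamma\in\Gamma}\gamma$. The contours in $\Gamma$ have disjoint boundaries, so $|\partial g|=\|\Gamma\|$. If $\Gamma\subset\Gamma(\sigma)$, then $\sigma-g$ is the sum of the remaining contours of $\sigma$. If moreover $\sigma_x\neq g_x$, one of these remaining contours is non-zero at $x$. Proposition \ref{key} with $\mathcal A=\{\Gamma\subset\Gamma(\sigma)\}$ therefore yields
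\[
\rho(\Gamma)\leq e^{-b\|\Gamma\|}+\kappa\sup_x\sum_{\gamma\notin\Gamma:\ \gamma_x\neq0}\rho(\Gamma\cup\{\gamma\}).
\]
Each summand is at most $Ke^{-b\|\Gamma\|}e^{-b|\gamma|}$. By \eqref{sum}, we get $e^{b\|\Gamma\|}\rho(\Gamma)\leq1+K/2$. Taking the supremum over $\Gamma$ gives $K\leq1+K/2$, that is, $K\leq2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{beta0} and \eqref{constants}, the condition $\beta>\beta_0$ reads
\[
e^b>4L\max\{\kappa,(1-C)^{-1}\}.
\]
If $\sigma_0\neq0$, Lemma \ref{decomposition} provides $\gamma\in\Gamma(\sigma)$ with $\gamma_0\neq0$. By Proposition \ref{peierls} and \eqref{sum},
\[
\mu(\sigma_0\neq0)\leq\sum_{\gamma:\,\gamma_0\neq0}\rho(\{\gamma\})\leq4Le^{-b}<1-C.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
A limit obtained from the boundary condition $r$ gives probability at least $3/4$ to the event $\{\sigma_0=r\}$. No probability measure does so for two values of $r$.
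\end{proof}

\section{Application: decaying fields}\label{application}

In this section the couplings and the exponent $s$ are those of Theorem \ref{field}. As in \cite{ABEH,ABFW}, we remove the field near the origin and compare what is left with the surface energy $F_A=\sum_{x\in A,\,y\notin A}J_{xy}$. The following comparison is essentially the one in \cite{ABEH}.

\begin{lemma}\label{hardy}
Let $c=6(2d)^{d+1}$. For every finite $A\subset\Z^d$,
\[
\sum_{x\in A\setminus\{0\}}|x|^{-s}\leq\frac{c}{J}\,F_A .
\]
\end{lemma}

\begin{proof}
Assume that $A$ is non-empty. A ball of radius $t\geq1$ contains at most $(3t)^d$ sites. So the $k$-th point of $A\setminus\{0\}$, in order of increasing norm, has norm at least $k^{1/d}/3$. Since $s\leq1$ and $d\geq2$, the left-hand side is at most
\[
3\sum_{k=1}^{|A|}k^{-s/d}\leq6|A|^{1-s/d}.
\]
It remains to show that $F_A\geq J(2d)^{-d-1}|A|^{1-s/d}$. For $s=1$ this follows from the edge-isoperimetric inequality, a standard consequence of \cite{LW}: at least $2d|A|^{1-1/d}$ edges join $A$ to its complement.

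Now let $s=\alpha-d<1$ and $x\in A$. The cube of side $2\lceil|A|^{1/d}\rceil+1$ centered at $x$ contains at least $|A|$ sites outside $A$, all within distance $2d|A|^{1/d}$ of $x$. Hence $F_A\geq J(2d)^{-\alpha}|A|^{2-\alpha/d}$, which is enough because $\alpha<d+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{field}]
Choose $R\geq1$ such that $h^*R^{s-\delta}\leq mJ/(8c)$. This is possible if $\delta>s$, and also if $\delta=s$ and $h^*\leq mJ/(8c)$. We first treat the truncated field $\widehat h_{x,n}=h_{x,n}\one_{\{|x|\geq R\}}$. Subtracting $r$ from all spins only permutes the colors of the field, so we may again take $r=0$.

Let $\sigma,g\in\Omega^0_\Lambda$ and $A=\{x:g_x\neq0\}$. By Lemma \ref{hardy}, the field energies of $\sigma$ and $\sigma-g$ differ by at most
\[
2h^*R^{s-\delta}\sum_{x\in A\setminus\{0\}}|x|^{-s}\leq\frac m4F_A\leq\frac m4F(g).
\]
So the field takes away at most half of the gain $mF(g)/2$ in \eqref{gain}, and Proposition \ref{key} holds with $b=\beta mJ/4$. Section \ref{pt} uses the Hamiltonian only through that proposition. Therefore Corollary \ref{cor} holds for the field $\widehat h$ when $\beta>2\beta_0$.

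To restore the field, let $f(\sigma)=\exp\big(\beta\sum_{|x|<R}h_{x,\sigma_x}\big)$, a positive local function. The map $\nu\mapsto f\nu/\nu(f)$ on probability measures is weakly continuous. It is injective, its inverse being the same map with $1/f$ in place of $f$. It sends $\mu^r_{\Lambda,\beta,\widehat h}$ to $\mu^r_{\Lambda,\beta,h}$ whenever $\Lambda\supset\{|x|<R\}$. Hence it sends $q$ distinct thermodynamic limits for $\widehat h$ to $q$ distinct thermodynamic limits for $h$.
\end{proof}

\section{Concluding Remarks}\label{concluding}

The proof of Theorem \ref{main} uses no decay rate, but it does use the sign of the couplings, in Lemma \ref{erase} and in Markov's inequality. Some such restriction is necessary. In the Ising model, an arbitrarily weak antiferromagnetic tail with $d<\alpha\leq d+1$ destroys the magnetization \cite{BCK}.

Multiscale contours give more than a phase transition. They provide an energy bound for erasing a single external contour in \emph{every} configuration, which is the starting point of the cluster expansion in \cite{cluster}. Proposition \ref{peierls} only bounds probabilities. We also do not reprove the random field result \cite[Theorem 1.5]{ABFW}, which relies on a coarse-graining of the erased regions. The convergence of the finite-volume measures when $\widehat\varphi\geq0$, which is part of \cite[Corollary 1.2]{ABFW}, is derived there from Ginibre's inequalities and does not involve contours.

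Finally, it would be interesting to replace the lower bound on nearest-neighbor couplings by a lower bound on $F_A$ in terms of $|A|$, so as to reach one-dimensional models as well. For percolation under a weighted isoperimetric hypothesis, see \cite{HST}.

\begin{thebibliography}{99}

\bibitem{ABEH}
L.~Affonso, R.~Bissacot, E.~O. Endo, and S.~Handa.
Long-range Ising models: Contours, phase transitions and decaying fields.
\emph{Journal of the European Mathematical Society}, 27(4):1679--1714, 2025.

\bibitem{ABFW}
L.~Affonso, R.~Bissacot, G.~Faria, and K.~Welsch.
Phase Transition in Long-Range $q$-state Models via Contours. Clock and Potts Models with Fields.
arXiv:2410.01234, 2024 (version 2, 2025).

\bibitem{ABM}
L.~Affonso, R.~Bissacot, and J.~Maia.
Phase Transitions in Multidimensional Long-Range Random Field Ising Models.
arXiv:2307.14150, 2023.

\bibitem{cluster}
L.~Affonso, R.~Bissacot, J.~Maia, J.~Rodrigues, and K.~Welsch.
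Cluster Expansion and Decay of Correlations for Multidimensional Long-Range Ising Models.
arXiv:2508.15666, 2025.

\bibitem{BCK}
M.~Biskup, L.~Chayes, and S.~A. Kivelson.
On the absence of ferromagnetism in typical 2D ferromagnets.
\emph{Communications in Mathematical Physics}, 274:217--231, 2007.

\bibitem{DHM}
J.~Ding, F.~Huang, and J.~Maia.
Phase transitions in low-dimensional long-range random field Ising models.
arXiv:2412.19281, 2024.

\bibitem{EWZZ}
E.~O. Endo, H.~Wang, L.~Zhang, and L.~Zhang.
Phase Transition in a Long-Range Ising Model with Competing Interactions.
arXiv:2612.03294, 2026.

\bibitem{FS}
J.~Fr\"ohlich and T.~Spencer.
The phase transition in the one-dimensional Ising model with $1/r^2$ interaction energy.
\emph{Communications in Mathematical Physics}, 84:87--101, 1982.

\bibitem{Ginibre}
J.~Ginibre.
General formulation of Griffiths' inequalities.
\emph{Communications in Mathematical Physics}, 16:310--328, 1970.

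\bibitem{GGR}
J.~Ginibre, A.~Grossmann, and D.~Ruelle.
Condensation of lattice gases.
\emph{Communications in Mathematical Physics}, 3:187--193, 1966.

\bibitem{GHM}
C.~Gruber, A.~Hintermann, and D.~Merlini.
\emph{Group Analysis of Classical Lattice Systems}.
Lecture Notes in Physics. Springer, 1977.

\bibitem{HST}
I.~Hartarsky, F.~Severo, and A.~Teixeira.
Weighted isoperimetry implies percolation.
arXiv:2609.07768, 2026.

\bibitem{LW}
L.~H. Loomis and H.~Whitney.
An inequality related to the isoperimetric inequality.
\emph{Bulletin of the American Mathematical Society}, 55:961--962, 1949.

\bibitem{ParkI}
Y.~M. Park.
Extension of Pirogov-Sinai theory of phase transitions to infinite range interactions. I. Cluster expansion.
\emph{Communications in Mathematical Physics}, 114:187--218, 1988.

\bibitem{ParkII}
Y.~M. Park.
Extension of Pirogov-Sinai theory of phase transitions to infinite range interactions. II. Phase diagram.
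\emph{Communications in Mathematical Physics}, 114:219--241, 1988.

\bibitem{Peierls}
R.~Peierls.
On Ising's model of ferromagnetism.
\emph{Mathematical Proceedings of the Cambridge Philosophical Society}, 32:477--481, 1936.

\bibitem{Ruelle}
D.~Ruelle.
\emph{Statistical Mechanics: Rigorous Results}.
W.~A. Benjamin, 1969.

\bibitem{Sinai}
Ya.~G. Sinai.
\emph{Theory of Phase Transitions: Rigorous Results}.
Pergamon Press, 1982.

\end{thebibliography}

\end{document}
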